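# Broadcasting with an Energy Harvesting Transmitter under Any Symmetric Norm of the Completion Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study off-line scheduling on an $M$-user Gaussian broadcast channel whose transmitter harvests energy. Yang, Ozel and Ulukus minimized the largest of the users' completion times. We replace the maximum by an arbitrary monotone symmetric norm, let $M$ be part of the input, and allow messages to arrive over time. For every fixed $\varepsilon>0$, we compute in polynomial time one list of policies that contains a $(1+\varepsilon)$-optimal policy for every such norm. The energy constraints are met exactly. The method also covers user-dependent convex costs, including weighted sums. We then show that, unless P = NP, the average completion time cannot be minimized exactly in polynomial time, and weighted sums have no fully polynomial approximation scheme. With a finite battery and message arrivals, weighted sums cannot be approximated within any constant factor.

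## I. Introduction

We consider a transmitter that stores harvested energy and uses it to send private messages over an additive white Gaussian noise (AWGN) broadcast channel. A policy determines a vector $\mathbf T=(T_1,\dots,T_M)$, where $T_m$ is the time at which user $m$ has its whole message. Yang, Ozel and Ulukus [1] minimize $\max_m T_m$ for two users. They show that the total power follows the single-user solution and is divided according to a cut-off level. The same problem is solved independently in [2]. Reference [3] treats $M$ users and a finite battery, and [4] considers data arrivals for two users.

These works all minimize the maximum, and the policy of [1] keeps both users waiting until the very end. Less is known about objectives that take every user into account. Liu and Erkip [5] minimize a weighted sum of completion times for two users without energy harvesting. Reference [6] includes harvesting for two users, but measures the delay of individual bits. In single-machine scheduling, approximation schemes for weighted sums are known under one energy budget [7], and under resource arrivals with zero processing times [8]. Those models do not have the coupling between users that superposition coding creates.

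In this paper, we extend the result of [1] from the maximum to every monotone symmetric norm of $\mathbf T$. Examples are the average, the $\ell_p$ norms, and the sum of the $j$ largest entries. For fixed $M$, the exact optimum is given by polynomially many convex programs. Our main result, Theorem 1, is a polynomial-time approximation scheme for arbitrary $M$. It handles all these norms at once, as well as sums of user-dependent convex costs. To our knowledge, no such scheme was known on this channel even for the average. Theorem 2 shows that the loss of exactness is unavoidable, and that the guarantee for weighted sums does not extend to finite batteries.

We first split the energy into a linear part and an excess. Slowing a policy down reduces the excess, and this saving pays for rounding errors. The linear part is unchanged by slowing down and must be controlled exactly. We then solve the problem on short windows of a logarithmic time axis. The main step joins neighboring solutions by moving users from one to the other a few at a time, so that the guarantee holds at every time scale simultaneously.

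Several ingredients are borrowed. Geometric time grids and stretching appear in [9], and decomposition into windows in [10]. Guessing heavy jobs is used in [8], and state trimming is surveyed in [11]. Norms are approximated through sums of largest entries in [12]. The random shift of windows in [10] controls an average over time scales. Lemmas 7 and 8 replace it, because a general norm may concentrate on the worst scale.

## II. System Model and Problem Formulation

The receivers have noise variances $0<\nu_1\le\dots\le\nu_M$, and we put $\nu_0=0$. We choose the unit of data so that the single-user rate at power $P$ is $\ln(1+P/\nu_m)$. The least power that supports the rate vector $\mathbf r$ is [3]
$$g(\mathbf r)=\sum_{m=1}^M(\nu_m-\nu_{m-1})\big(e^{r_m+\dots+r_M}-1\big).$$

User $m$ has a message of size $B_m>0$ that arrives at time $\rho_m\ge0$. Several messages for one receiver can be treated as users with equal noise. Energy $E_i$ is harvested at time $s_i$, for $1\le i\le N$. Write $E(t)=\sum_{s_i<t}E_i$ and $E_\infty=\sum_iE_i$. As in [1], the battery is unlimited and all arrivals are known in advance. The input consists of rational numbers written in binary.

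A policy $\mathbf r(t)\ge0$ is *feasible* if it delivers every message in finite time, has $r_m(t)=0$ for $t<\rho_m$, and satisfies
$$\int_0^t g(\mathbf r(\tau))\,d\tau\le E(t)\qquad\text{for all }t.$$

We consider two kinds of objectives. The first is a *monotone symmetric norm* $\|\mathbf T\|$, meaning a norm that is invariant under permutations and sign changes of the coordinates. The second is $\sum_mh_m(T_m)$, where each $h_m$ is convex and nondecreasing with $h_m(0)=0$. We assume that the objectives and the $h_m$ can be evaluated in polynomial time to any fixed relative accuracy. The problem of [1] is the case of the $\ell_\infty$ norm with $M=2$ and $\rho_1=\rho_2=0$.

## III. Characterizing $\mathcal T$: The Achievable Completion Time Vectors

Let $\mathcal T$ be the set of vectors $\mathbf T$ such that some feasible policy finishes each user $m$ by time $T_m$. We describe $\mathcal T$ first exactly, and then approximately on a grid.

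Call $a_m=\nu_mB_m$ the *base energy* of user $m$, and let $\varphi(x)=e^x-1-x$. For a vector $u\ge0$ of message fractions and a duration $l>0$, define
$$S_m(u)=\sum_{j\ge m}B_ju_j,\qquad \Psi(u,l)=\sum_m(\nu_m-\nu_{m-1})\,l\,\varphi\big(S_m(u)/l\big).$$
We call $\Psi$ the *excess energy*. Set $\Psi(0,0)=0$, and $\Psi(u,0)=\infty$ for $u\ne0$.

**Lemma 1.** *Delivering the fractions $u$ in time $l$ takes energy at least $a\cdot u+\Psi(u,l)$, with equality at constant rates. The function $\Psi$ is jointly convex, positively homogeneous, nondecreasing in $u$ and nonincreasing in $l$. Moreover,*
$$\Psi(u+u',l+l')\le\Psi(u,l)+\Psi(u',l'),\tag{1}$$
$$\Psi(\theta u,cl)\le(\theta^2/c)\,\Psi(u,l)\qquad(0\le\theta\le c),\tag{2}$$
$$\Psi(u,l)\ge\nu_m(B_mu_m)^2/(2l)\qquad\text{for every }m.\tag{3}$$

**Proof:** Substituting $e^x-1=x+\varphi(x)$ in $g$ gives the energy at constant rates, and Jensen's inequality gives the lower bound. As the perspective of a convex function, $\Psi$ is convex and homogeneous, which implies (1). The other claims follow from the power series of $\varphi$. It shows that $\varphi$ increases, that $\varphi(x)\ge x^2/2$, and that $\varphi(\theta x)\le\theta^2\varphi(x)$ for $0\le\theta\le1$. ∎

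We also use $\varphi(x)\le x^2(1+x)/2\le x^2$ for $0\le x\le1$. In particular, a feasible policy exists exactly when $\Delta=E_\infty-\sum_ma_m>0$, which we assume.

The next lemma extends the decomposition into two convex pieces found in [5].

**Lemma 2.** *The region $\mathcal T$ is a union of at most $(N+2M)^M$ convex sets. Minimizing a convex nondecreasing function of $\mathbf T$ reduces to that many convex programs.*

**Proof:** List the distinct instants among $0,s_i,\rho_m$ in order, and insert each symbol $T_m$ somewhere after $\rho_m$. There are at most $(N+2M)^M$ arrangements. Fix one.

The length $l_j$ of the $j$th gap is affine in $\mathbf T$, and we require $l_j\ge0$. Let $x_j\ge0$ be the fractions delivered in that gap. We require $\sum_jx_j=\mathbf 1$, and $x_{mj}=0$ unless gap $j$ lies between $\rho_m$ and $T_m$. Finally, $\sum_{i\le j}(a\cdot x_i+\Psi(x_i,l_i))$ must not exceed the harvests listed before gap $j$. These constraints are convex. By Lemma 1, they are necessary, and constant rates make them sufficient. ∎

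For large $M$, we pass to a grid. Let $1/\epsilon\ge10$ be an integer, and fix the constants
$$q=1+\epsilon,\quad\delta=\epsilon^3,\quad G=3/\epsilon^2,\quad H=1/\epsilon^4,\quad K=GH,\quad\eta=\epsilon^2/(3K).$$
Put
$$t_0=\epsilon\min_m\frac{\nu_mB_m^2}{2E_\infty},\qquad t_k=q^kt_0,\qquad l_k=t_k-t_{k-1}=\epsilon t_{k-1}.$$
By (3), every feasible policy has $t_0\le\epsilon T_m$ for all $m$.

Let $\bar B=\sum_mB_m$. Let $n$ be the least positive multiple of $K$ such that $t_n$ exceeds all $s_i$ and $\rho_m$, and $l_n\ge\max\{\bar B,\,q\nu_M\bar B^2/(\epsilon\Delta)\}$. Then $n$ is polynomial in the input length, and $\Psi(\mathbf 1,l_n)\le\epsilon\Delta/q$.

**Definition 1.** A *plan* is a sequence $y_0,\dots,y_n\in[0,1]^M$ with $y_0=0$, $y_n=\mathbf 1$, and $y_{mk}=0$ whenever $t_k\le\rho_m$. It is *$c$-feasible* if
$$a\cdot y_k+\sum_{j\le k}\Psi\big((y_j-y_{j-1})^+,\,cl_j\big)\le E(t_k)\qquad(1\le k\le n).$$
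User $m$ is *unfinished at $k$* if $y_{mk}<1$, and $\kappa_m(y)$ is the last such $k$. A *partial plan* is defined on an interval of indices and obeys the conditions on entries at those indices.

We think of $y_k$ as the fractions delivered by time $t_k$, but we do not require a plan to be monotone in $k$.

**Lemma 3.** *(a) A feasible policy with completion times $\mathbf T^*$ yields a monotone $1$-feasible plan $y^*$ with $t_{\kappa_m(y^*)+1}\le q^3T_m^*$.*

*(b) For $c\ge1$, a $c$-feasible plan $y$ yields a feasible policy with $T_m\le cq\,t_{\kappa_m(y)+1}$.*

**Proof:** (a) Replace the rates by $\mathbf r((t-t_0)/q)/q$ for $t\ge t_0$, and by zero before $t_0$. The new policy is feasible, has total excess at most $\Delta/q$, and finishes user $m$ by $qT_m^*+t_0\le q^2T_m^*$. For $k<n$, let $y_k^*$ be the fractions it delivers by $t_k$. Lemma 1 gives the constraints for $k<n$. For $k=n$, the left side is at most $\sum_ma_m+\Delta/q+\epsilon\Delta/q=E_\infty$. Finally, $t_{\kappa_m(y^*)}<q^2T_m^*$.

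(b) Let $\bar y_k=\min_{j\ge k}y_j$, coordinatewise. Then $\bar y_k\le y_k$ and $0\le\bar y_k-\bar y_{k-1}\le(y_k-y_{k-1})^+$. Deliver $\bar y_k-\bar y_{k-1}$ at constant rates during $[ct_k,ct_{k+1})$. This interval has length at least $cl_k$ and starts no earlier than $t_k$. Hence the required data and energy have arrived. ∎

For the rest of Sections III and IV, $y^*$ denotes a monotone $1$-feasible plan. Put
$$D_k=\Psi(y_k^*-y_{k-1}^*,l_k),\qquad V_k=\Psi(y_k^*,2t_k),\qquad\bar D_k=D_k+18\epsilon^4V_{k-1}.$$
We next show that a constant number of values suffices for the entries of a plan, with room left to resend a small part of the earlier data.

**Lemma 4.** *For all $k$, $\sum_{j\le k}\bar D_j\le q\sum_{j\le k}D_j$. There is a monotone plan $\hat y\le y^*$ whose entries are multiples of $\delta^2$, which has the same unfinished users as $y^*$ at every index, and which satisfies*
$$\Psi(\hat y_k-\hat y_{k-1}+2\delta\hat y_{k-1},\,q^3l_k)\le\bar D_k.$$

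**Proof:** Since $2t_k=(1+\epsilon/2)\,2t_{k-1}+l_k$, (1) and (2) give $V_k\le V_{k-1}/(1+\epsilon/2)+D_k$. As $V_0=0$, we get $\sum_{j\le k}V_j\le(1+2/\epsilon)\sum_{j\le k}D_j$. The first claim follows from $18\epsilon^4(1+2/\epsilon)\le\epsilon$.

Obtain $\hat y_{mk}$ by rounding $(y^*_{mk}-\delta)^+/(1-\delta)$ down to a multiple of $\delta^2$. The rounding error is zero if $y^*_{mk}\le\delta$, so it is always at most $\delta y^*_{mk}$. Therefore
$$\hat y_k-\hat y_{k-1}+2\delta\hat y_{k-1}\le q(y_k^*-y_{k-1}^*)+3\delta y_{k-1}^*.$$
Give the two terms on the right the durations $q^2l_k$ and $\epsilon l_k=(\epsilon^2/2)\,2t_{k-1}$. These sum to at most $q^3l_k$. By (2), the excess energies are at most $D_k$ and $18\epsilon^4V_{k-1}$. Now apply (1). ∎

In a plan that is not monotone, a finished user may become unfinished again. We charge for this locally. Given weights $d_{mk}\ge0$ for $1\le k\le n$, define the *load* $\Lambda_k(y)=\sum_m\lambda_{mk}(y)$, where
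$$\lambda_{mk}(y)=\begin{cases}0,&y_{mk}=1,\\ d_{mk},&y_{mk}<1\text{ and }y_{m,k-1}<1,\\ (q/\epsilon)\,d_{mk},&y_{mk}<1\text{ and }y_{m,k-1}=1.\end{cases}$$

**Lemma 5.** *Suppose that $c_{mk}\ge q\,c_{m,k-1}\ge0$ and $d_{mk}=c_{mk}-c_{m,k-1}$. Then every plan $y$ satisfies*
$$\sum_mc_{m,\kappa_m(y)}\le\sum_mc_{m0}+\sum_k\Lambda_k(y),$$
*with equality if $y$ is monotone.*

**Proof:** Let $j,\dots,\kappa_m$ be the last maximal run of indices at which $m$ is unfinished. If $j=0$, the charges to $m$ telescope to $c_{m,\kappa_m}-c_{m0}$. If $j\ge1$, the charge at $j$ is $d_{mj}+d_{mj}/\epsilon\ge d_{mj}+c_{m,j-1}$. The run then pays at least $c_{m,\kappa_m}$. ∎

## IV. Minimizing a Norm or a Convex Cost over $\mathcal T$

In this section, we construct a plan whose load is close to that of the unknown plan $y^*$ at every index. Running times are stated for fixed $\epsilon$.

For computation, fix a rational approximation $\varphi\le\tilde\varphi\le q\varphi$, and let $\tilde\Psi$ be $\Psi$ with $\tilde\varphi$ in place of $\varphi$. We discard any candidate for which a required value of $\tilde\Psi$ exceeds $3E_\infty$. Thus $\tilde\varphi$ is evaluated only at polynomially bounded arguments. The candidates followed in the proofs have values at most $q^5\bar D_k\le q^6E_\infty$, so they are never discarded.

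Let $\zeta\le\epsilon^3$, with $1/\zeta$ an integer, be the constant given by Lemma 7 below. For each $k$, order the users by decreasing $d_{mk}$, breaking ties by index. Let $F_k$ be the shortest initial segment of this order that contains $1/\zeta$ users unfinished at $k$ in $y^*$. If there is no such segment, let $F_k$ contain all users.

We first solve the problem on a window.

**Lemma 6.** *Let $I$ be an interval of at most $2K+1$ indices. We can compute in polynomial time a list of partial plans on $I$ with the following property. For every $y^*$, some member $y$ satisfies, whenever $k-1,k\in I$:*

1. $a\cdot y_k\le a\cdot y_k^*$.
2. $\Psi(v_k(y),q^4l_k)\le q^3\bar D_k$, *where* $v_k(y)=(y_k-y_{k-1})^++\delta y_{k-1}$.
3. $\Lambda_k(y)\le q^2\Lambda_k(y^*)$.
4. *If $m\notin F_k$, then $d_{mk}\le\zeta\Lambda_k(y)$. If $m\in F_k$, then $y_{mk}=1$ when $y^*_{mk}=1$, and $y_{m,k-1},y_{mk}<1$ otherwise.*

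**Proof:** For each such $k$, guess $F_k$ and the values $\hat y_{mk}$ for $m\in F_k$. These are determined by at most $1/\zeta$ users and their values, so there are polynomially many joint guesses.

For each guess, we build monotone partial plans $x$ that agree with it and whose entries are multiples of $\delta^2$. We choose the rows $(x_{mk})_{k\in I}$ in the order $m=M,\dots,1$. Each row has a constant number of choices. Let $u_k=x_k-x_{k-1}+2\delta x_{k-1}$. For each $k$, we record four sums over the users processed so far:

- the tail $S_m(u_k)$;
- the terms of $\tilde\Psi(u_k,q^4l_k)$;
- the terms of $\sum_{j\notin F_k}a_jx_{jk}$;
- the terms of $\Lambda_k(x)$.

Let $\gamma=\delta/(2M^2)$, so that $(1+\gamma)^M\le1+\delta/M\le q$. After each row, we classify the records by rounding every coordinate down to a power of $1+\gamma$, with zero kept separate. We retain one partial solution, with its unrounded record, from each class. The number of coordinates is constant, and their nonzero values have polynomially bounded logarithms. So the number of classes is polynomial.

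Consider the correct guess. We claim that after $i$ rows, some retained solution has the following bounds. Its sums of the first, third and fourth kinds are at most $(1+\gamma)^i$ times those of $\hat y$. Its sums of the second kind are at most $(1+\gamma)^iq^2$ times the corresponding partial sums of $\Psi(\hat u_k,q^3l_k)$, where $\hat u_k$ is formed from $\hat y$.

For the induction step, append the next row of $\hat y$. Then $S_m(u_k)\le qS_m(\hat u_k)$, so
$$q^4l_k\,\tilde\varphi\Big(\frac{S_m(u_k)}{q^4l_k}\Big)\le q^2\cdot q^3l_k\,\varphi\Big(\frac{S_m(\hat u_k)}{q^3l_k}\Big).$$
Passing to the retained member of the class costs a factor of at most $1+\gamma$. This proves the claim. By Lemma 4, some final $x$ therefore satisfies
$$\Psi(u_k,q^4l_k)\le q^3\bar D_k,\qquad\Lambda_k(x)\le q\Lambda_k(y^*),$$
$$\sum_{m\notin F_k}a_mx_{mk}\le(1+\delta/M)\sum_{m\notin F_k}a_m\hat y_{mk}.$$

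It remains to remove the error in the base energy. For each $k$ at which some user lies outside $F_k$, choose such a user with the largest $a_mx_{mk}$, and multiply that entry by $1-\delta$. Put the result $y$ on the list if it is a partial plan. It is one for the correct guess, since $F_n$ then contains all users.

The change removes at least a fraction $\delta/M$ of the last sum, which proves property 1. Since $(1-\delta)x\le y\le x$, we have $v_k(y)\le u_k$, which proves property 2.

If $m\notin F_k$, then $F_k$ contains $1/\zeta$ users of weight at least $d_{mk}$ that are unfinished at $k$ in both $y$ and $y^*$. Hence $d_{mk}\le\zeta\min\{\Lambda_k(y),\Lambda_k(y^*)\}$. Together with the guess and the monotonicity of $x$, this proves property 4.

Finally, the change at $k$ adds at most $(q/\epsilon)\zeta\Lambda_k(y^*)\le\epsilon\Lambda_k(y^*)$ to $\Lambda_k$. The change at $k-1$ cannot increase $\Lambda_k$. This proves property 3. ∎

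Averaging two partial plans is harmless for the energy, by convexity. It may double the load, however, because a user who is unfinished in either plan is unfinished in the average. The next lemma lets nearly all users follow a single plan while the energy behaves as in the average.

**Lemma 7.** *There is a constant $\zeta>0$, depending only on $\epsilon$, with the following property. Suppose we are given*

- *vectors $v_k^\tau\in\mathbb R_+^M$ and durations $L_k$, for $1\le\tau\le G$ and $K$ values of $k$;*
- *$2K$ arrays $f(m,\tau)$;*
- *masses $\omega_m\in[0,\zeta]$ with $\sum_m\omega_m\le1$.*

*Then we can compute in polynomial time probability vectors $\pi_m=(\pi_{m1},\dots,\pi_{mG})$ such that:*

1. *Every given array satisfies $\sum_{m,\tau}\pi_{m\tau}f(m,\tau)=\frac1G\sum_{m,\tau}f(m,\tau)$.*
2. *The users for which $\pi_m$ is not a unit vector have total mass at most $\eta$.*
3. *The vectors defined by $v_{mk}=\sum_\tau\pi_{m\tau}v_{mk}^\tau$ satisfy $\Psi(v_k,qL_k)\le\frac{q^2}G\sum_\tau\Psi(v_k^\tau,L_k)$.*

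**Proof:** Let $\beta=\epsilon/(2G)$ and $\eta'=\eta\beta/12$. Starting from $\mu_0=1$, define
$$R_i=3K+\Big\lceil\frac{2K}{\beta^2\mu_i}\Big\rceil,\qquad J_i=\Big\lceil\frac{6R_i}\eta\Big\rceil,\qquad\mu_{i+1}=\frac{\eta\beta}{9(J_i+1)}.$$
The sequence $\mu_i$ decreases. Let $i^*=\lceil2K/\eta'\rceil$, and take any positive $\zeta\le\mu_{i^*}$.

*Stretches.* The quantity $Q_k(m)=\sum_\tau S_m(v_k^\tau)$ is nonincreasing in $m$. For each $k$ and each integer $j$, let *block* $j$ consist of the users with $\beta^{j+1}<Q_k(m)\le\beta^j$. The *stretch* of a nonempty block $j$ is the union of blocks $j$ and $j+1$. If $m$ is in block $j$, the users after this stretch contribute at most $\beta^{j+2}<\beta Q_k(m)$ to $Q_k(m)$, and hence also to $S_m(v_k)$.

The stretches for all $k$ together have total mass at most $2K$. So for some $i<i^*$, those with mass in $(\mu_{i+1},\mu_i]$ have total mass at most $\eta'$. Call these stretches *medium*, the heavier ones *large*, and the lighter ones *small*. Write $R=R_i$, $J=J_i$ and $\mu=\mu_{i+1}$.

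*The form of $\pi$.* Place user $m$ at the position $\xi_m=\sum_{j<m}\omega_j\in[0,1]$. The users placed in an interval of length $\ell$ have mass at most $\ell+\zeta$. Let $Z$ consist of the points $0,1/J,\dots,1$ together with, for each medium stretch, the smallest interval containing its positions. Let $\bar\pi$ be the uniform probability vector, and set
$$\chi_m=\min\Big\{1,\frac\beta\mu\operatorname{dist}(\xi_m,Z)\Big\},\qquad\pi_m=(1-\chi_m)\bar\pi+\chi_m\,p_{\lfloor J\xi_m\rfloor}.$$
Here $p_0,\dots,p_J$ are probability vectors still to be chosen.

On a medium stretch, $\pi_m=\bar\pi$. On a small stretch, each coordinate of $\pi_m$ varies by at most $\beta$. To see this, note that any two of its positions are within $\mu$ of each other. If the two users have the same index $\lfloor J\xi\rfloor$, their values of $\chi$ differ by at most $\beta$. Otherwise a point of $Z$ lies between them, and their values of $\chi$ sum to at most $\beta$.

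*The equations.* We impose three families of linear equations on $p_0,\dots,p_J$.

- The $2K$ equations of property 1.
- For each $k$, the equation $\sum_{m,\tau}(\pi_{m\tau}-1/G)\,e^\tau_{mk}=0$. Here $e_{mk}^\tau$ is the $m$th term of $\tilde\Psi(v_k^\tau,L_k)$, and $m$ runs over the blocks whose stretch is small.
- For each $k$ and each block $j$ whose stretch is large, the equations $S_{m'}(v_k)=Q_k(m')/G$. Here, for each value that $\lfloor Q_k(m)/\beta^{j+2}\rfloor$ takes on the block, $m'$ is the last user of the block with that value.

There are at most $2K/\mu_i$ large stretches, and each gives at most $\beta^{-2}$ equations. So there are at most $R$ equations in all. They hold when every $p_j$ equals $\bar\pi$, so the solutions form a nonempty polytope. Choose a vertex. It has at most $J+1+R$ nonzero coordinates, so at most $R$ of the $p_j$ are not unit vectors.

*Property 2.* The users that use those $p_j$ have mass at most $R(1/J+\zeta)\le2R/J\le\eta/3$. The set $Z$ consists of $J+1$ points and at most $\eta'/\mu$ intervals, whose total length is at most $\eta'$. Hence the users with $\chi_m<1$ have mass at most
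$$\eta'+\Big(J+1+\frac{\eta'}\mu\Big)\Big(\frac{2\mu}\beta+\zeta\Big)\le\frac{3(J+1)\mu}\beta+\frac{4\eta'}\beta=\frac{2\eta}3.$$
For every other user, $\pi_m$ is a unit vector.

*Property 3.* Fix $k$. Let $\pi'_m=\pi_m$ if the block of $m$ has a small stretch, and let $\pi'_m=\bar\pi$ otherwise. We claim that
$$S_m(v_k)\le\sum_\tau(\pi'_{m\tau}+2\beta)\,S_m(v_k^\tau).\tag{4}$$
This is trivial if $Q_k(m)=0$. For a small or medium stretch, the variation of $\pi$ inside the stretch and the users after it each account for at most $\beta Q_k(m)$. For a large stretch, one of the selected users $m'\ge m$ has $Q_k(m)-Q_k(m')<\beta Q_k(m)$. Its equation gives $S_m(v_k)\le Q_k(m')/G+\beta Q_k(m)$. This proves (4).

The coefficients in (4) sum to $1+2G\beta=q$. By the convexity of $\varphi$ and the second family of equations,
$$\Psi(v_k,qL_k)\le\sum_{m,\tau}(\pi'_{m\tau}+2\beta)e_{mk}^\tau=\frac qG\sum_{m,\tau}e_{mk}^\tau\le\frac{q^2}G\sum_\tau\Psi(v_k^\tau,L_k).\qquad∎$$

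We now join neighboring windows. For $0\le b\le n/K$, let $I_b=[(b-1)K,(b+1)K]\cap[0,n]$, and let $\mathcal L_b$ be its list from Lemma 6. Take $y\in\mathcal L_b$ and $y'\in\mathcal L_{b+1}$. On their common interval $[bK,(b+1)K]$, define for $1\le\tau\le G$
$$z_k^\tau=(1-\alpha_k^\tau)y_k+\alpha_k^\tau y'_k.$$
Here $\alpha_k^\tau$ is zero up to $k=bK+(\tau-1)H$, rises linearly to one at $k=bK+\tau H$, and then stays at one.

For $bK<k\le(b+1)K$, call user $m$ *settled at $k$* if $y_{mk}=y'_{mk}=1$, or if $y_{m,k-1},y_{mk},y'_{m,k-1},y'_{mk}$ are all less than one. With $0/0=0$, put
$$\omega_m=\frac1K\sum_{k:\ m\text{ not settled at }k}\frac{d_{mk}}{\Lambda_k(y)+\Lambda_k(y')}.$$
A user who is not settled at $k$ is unfinished there in $y$ or $y'$. Hence $\sum_m\omega_m\le1$.

We reject the pair if some $\omega_m>\zeta$. Otherwise we apply Lemma 7 with $v_k^\tau=(z_k^\tau-z_{k-1}^\tau)^+$, $L_k=q^5l_k$, and the arrays $a_mz_{mk}^\tau$ and $\lambda_{mk}(z^\tau)$. The *join* of $y$ and $y'$ is the partial plan
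$$z_{mk}=\sum_\tau\pi_{m\tau}z_{mk}^\tau.$$
It starts at $y_{bK}$ and ends at $y'_{(b+1)K}$.

**Lemma 8.** *If $y$ and $y'$ satisfy Lemma 6 for the same $y^*$, then the pair is not rejected. For $bK<k\le(b+1)K$, their join satisfies*
$$a\cdot z_k\le a\cdot y_k^*,\qquad\Psi\big((z_k-z_{k-1})^+,q^6l_k\big)\le q^6\bar D_k,\qquad\Lambda_k(z)\le q^4\Lambda_k(y^*).$$

**Proof:** By property 4 of Lemma 6, the users in $F_k$ are settled at $k$, and all others have $d_{mk}\le\zeta\Lambda_k(y)$. So $\omega_m\le\zeta$. The first inequality holds because $a\cdot z_k$ equals the average of the numbers $a\cdot z_k^\tau$.

Since $0\le\alpha_k^\tau-\alpha_{k-1}^\tau\le\epsilon\delta$, we have
$$v_k^\tau\le(1-\alpha_k^\tau)\,v_k(y)+(\alpha_k^\tau+\epsilon)\,v_k(y').$$
By (1), homogeneity and Lemma 6, it follows that $\Psi(v_k^\tau,q^5l_k)\le q^4\bar D_k$. Also $(z_{mk}-z_{m,k-1})^+\le\sum_\tau\pi_{m\tau}v_{mk}^\tau$. Lemma 7 now gives the second inequality.

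For the third, write $\Lambda^*=\Lambda_k(y^*)$. For all values of $\tau$ but one, $z^\tau$ agrees with $y$ at both $k-1$ and $k$, or agrees with $y'$ at both. Then $\Lambda_k(z^\tau)\le q^2\Lambda^*$. For the remaining value,
$$\Lambda_k(z^\tau)\le\frac q\epsilon\big(\Lambda_k(y)+\Lambda_k(y')\big)\le\frac{3\Lambda^*}\epsilon.$$
Therefore
$$\sum_{m,\tau}\pi_{m\tau}\lambda_{mk}(z^\tau)=\frac1G\sum_\tau\Lambda_k(z^\tau)\le(q^2+\epsilon)\Lambda^*.$$
If $m$ is settled at $k$, or if $\pi_m$ is a unit vector, then $\lambda_{mk}(z)=\sum_\tau\pi_{m\tau}\lambda_{mk}(z^\tau)$. By Lemma 7, the weights $d_{mk}$ of the other users sum to at most $K\eta(\Lambda_k(y)+\Lambda_k(y'))$. These users add at most $3K\eta\Lambda^*/\epsilon=\epsilon\Lambda^*$ to the load. Finally, $q^2+2\epsilon\le q^4$. ∎

We can now describe the algorithm. Its inputs are the weights $d_{mk}$ and budgets $W_k\in[0,\infty]$. Form a layered graph whose layers are the lists $\mathcal L_b$ and whose arcs are the joins. A path through all layers defines a plan $z$. We accept the path if, for all $k$,
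$$a\cdot z_k+\sum_{j\le k}\tilde\Psi\big((z_j-z_{j-1})^+,q^{14}l_j\big)\le E(t_k)\quad\text{and}\quad\Lambda_k(z)\le q^4W_k.\tag{5}$$

We search layer by layer, checking (5) along each arc. At each node, we classify the partial paths by their total load so far. For this we use a geometric grid of ratio $1+\epsilon/(2n)$, with zero kept separate. In each class, we retain a path with the least accumulated $\tilde\Psi$. That path admits every acceptable continuation of the others in its class.

If an accepted path exists, this polynomial-time search therefore finds one whose total load is within a factor $q$ of the least possible. Its plan is $q^{14}$-feasible, and Lemma 3 converts it into a feasible policy with
$$T_m\le q^{15}\,t_{\kappa_m(z)+1}.\tag{6}$$

**Theorem 1.** *Fix $\varepsilon>0$. For any number of users and any energy and message arrivals, the following can be computed in polynomial time.*

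*(a) A list of feasible policies such that, for every feasible policy with completion times $\mathbf T^*$, some listed policy satisfies*
$$\|\mathbf T\|\le(1+\varepsilon)\|\mathbf T^*\|\quad\text{for all monotone symmetric norms simultaneously.}$$

*(b) Given convex nondecreasing costs with $h_m(0)=0$, a feasible policy such that*
$$\sum_mh_m\Big(\frac{T_m}{1+\varepsilon}\Big)\le\sum_mh_m(T_m^*)\quad\text{for every feasible }\mathbf T^*.$$

*In particular, every monotone symmetric norm has a polynomial-time approximation scheme. So does $(\sum_mw_mT_m^p)^{1/p}$, for fixed $p\ge1$ and arbitrary weights $w_m\ge0$.*

**Proof:** Choose $\epsilon$ with $q^{24}\le1+\varepsilon$, and obtain $y^*$ from $\mathbf T^*$ by Lemma 3.

Suppose that $\Lambda_k(y^*)\le W_k$ for all $k$. Consider the path through the members of the lists given by Lemma 6. By Lemma 8 and (2), its $j$th term $\tilde\Psi$ in (5) is at most $q\cdot q^{-8}\cdot q^6\bar D_j=\bar D_j/q$. Lemmas 4 and 8 and the feasibility of $y^*$ then give (5). Hence the algorithm returns a plan $z$ that satisfies (6) and
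$$\Lambda_k(z)\le q^4W_k\ \text{ for all }k,\qquad\sum_k\Lambda_k(z)\le q^5\sum_k\Lambda_k(y^*).\tag{7}$$

(a) Take $d_{mk}=1$ and $\ell=\lceil\log_q(M/\epsilon)\rceil$. We run the algorithm for every budget sequence of the following form. For some $k^*<n$, let $W_k=M$ when $k\le k^*-\ell$, and let $W_k=0$ when $k>k^*$. In between, let the $W_k$ be nonincreasing powers of $q$ in $[1,qM]$. There are at most $n2^{\ell+\log_qM+2}$ such sequences, which is polynomial. The outputs form our list.

Write $\kappa_m^*=\kappa_m(y^*)$, $k^*=\max_m\kappa_m^*$ and $\bar\kappa_m=\max\{\kappa_m^*,k^*-\ell\}$. One of the sequences satisfies
$$\Lambda_k(y^*)\le W_k\le q\,|\{m:\bar\kappa_m\ge k\}|\qquad\text{for all }k.$$
Consider its output. For $\theta\ge0$, the numbers $c_k=(t_{k+1}-\theta)^+$ satisfy $c_k\ge qc_{k-1}$. The load with weights $c_k-c_{k-1}$ is $(c_k-c_{k-1})\Lambda_k(z)$. So Lemma 5 and (7) give
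$$\sum_mc_{\kappa_m(z)}\le Mc_0+\sum_k(c_k-c_{k-1})\Lambda_k(z)\le q^5\sum_mc_{\bar\kappa_m}.$$
Combining this with (6), we obtain
$$\sum_m(q^{-20}T_m-\theta)^+\le\sum_m(t_{\bar\kappa_m+1}-\theta)^+\qquad\text{for all }\theta\ge0.$$

The sum of the $j$ largest entries of a vector $x\ge0$ is
$$\operatorname{top}_j(x)=\min_{\theta\ge0}\Big\{j\theta+\sum_m(x_m-\theta)^+\Big\}.$$
Replacing $\kappa^*$ by $\bar\kappa$ adds at most $Mq^{-\ell}t_{k^*+1}\le\epsilon t_{k^*+1}$ in total to the entries $t_{\kappa_m^*+1}$. Hence, for every $j$,
$$\operatorname{top}_j(\mathbf T)\le q^{21}\operatorname{top}_j\big((t_{\kappa_m^*+1})_m\big)\le q^{24}\operatorname{top}_j(\mathbf T^*).$$
Ky Fan's dominance theorem [13] states that if $x,x'\ge0$ and $\operatorname{top}_j(x)\le\operatorname{top}_j(x')$ for all $j$, then $\|x\|\le\|x'\|$ in every monotone symmetric norm. This proves (a).

(b) Compute rational numbers $c_{mk}$ between $h_m(t_{k+1}/q^3)$ and $q$ times that value. Replace each by $\max_{j\le k}q^{k-j}c_{mj}$. Since $h_m(qt)\ge qh_m(t)$, both bounds are preserved, and now $c_{mk}\ge qc_{m,k-1}$.

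Run the algorithm with $d_{mk}=c_{mk}-c_{m,k-1}$ and $W_k=\infty$. By (6), Lemma 5, (7) and Lemma 3,
$$\sum_mh_m(T_m/q^{24})\le q^{-6}\sum_mc_{m,\kappa_m(z)}\le q^{-1}\sum_mc_{m,\kappa_m(y^*)}\le\sum_mh_m(T_m^*).$$
The last claim of the theorem follows by taking $h_m(t)=w_mt^p$. ∎

## V. Limits on Exact Algorithms and Finite Batteries

For the maximum, [1] and [3] give exact algorithms, and [3] allows a finite battery. We now show that neither feature carries over to the generality of Theorem 1.

**Theorem 2.** *Fix $1\le p<\infty$, and assume that P $\ne$ NP.*

*(a) No algorithm approximates $\min\sum_mT_m^p$ within $1+\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$, even if all $\rho_m=0$.*

*(b) No algorithm approximates $\min\sum_mw_mT_m^p$ within $1+\varepsilon$ in time polynomial in the input length and $1/\varepsilon$, even if all $\rho_m=0$ and all noise variances are equal.*

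*(c) Suppose that the battery has capacity $E_{\max}$ and that overflowing energy is lost. With message arrivals, no polynomial-time algorithm approximates $\min\sum_mw_mT_m$ within any constant factor.*

**Proof:** Auxiliary symbols in this proof are local to each part. We specify a user by $a_m$ and $B_m$, which determine $\nu_m=a_m/B_m$. We first take $p=1$.

(a) Given positive integers $c_1,\dots,c_{2n}$ with sum $2Y$, it is NP-complete to decide whether $n$ of them sum to the integer $Y$ [14]. Put
$$\gamma=\frac1{2000Y^2},\quad A=\frac{16Y}\gamma,\quad L=3Y,\quad a_m=A-\frac43c_m,\quad B_m=\frac{2c_m^2}{a_m}.$$
Thus $\nu_mB_m^2/2=c_m^2$ and $a_m\ge A/2$. Harvests occur at the times $(k-1)L$ for $1\le k\le2n$. The first $k$ harvests total $kA+3Y$, with two exceptions: the total is $nA-Y/3$ for $k=n$, and $2nA+Y/3$ for $k=2n$. Let $C_0=\sum_{k=1}^{2n}(k-1)L$.

Suppose that a solution set exists. Serve one user immediately after each harvest, taking that set first. Use the duration $(1+\gamma)c_m$ for its members and $(1+\gamma)c_m/2$ for the others. All rates are at most $\gamma$. Since $\varphi(x)\le x^2(1+x)/2$, the excess energies are at most $c_m$ and $2c_m$, respectively. So the policy is feasible, and
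$$\sum_mT_m\le C_0+3Y/2+0.001/Y.$$

Now suppose that no solution set exists, and consider a policy with $\sum_mT_m\le C_0+2Y$. Any $k+1$ users need more energy than $kA+3Y$. So the $k$th user to finish does so at a time $(k-1)L+\tau_k$ with $\tau_k>0$, and $\sum_k\tau_k\le2Y<L$.

The first $k-1$ users have thus finished by time $(k-1)L$. They leave at most $3Y+8Y/3<6Y$ energy, so the $k$th has received at most a fraction $\gamma$ of its message by then. If this user is $m$, then by (3) the following $\tau_k$ time units have excess at least $(1-\gamma)^2c_m^2/\tau_k$.

Let $y\ne Y$ be the sum of $c_m$ over the first $n$ users to finish. Let $X_1$ and $X_2$ be the total excess in the first $n$ and the last $n$ of these intervals. The energy constraints give
$$s:=(4y-Y)/3-X_1\ge0,\qquad X_1+X_2\le3Y.$$
By the Cauchy–Schwarz inequality,
$$\begin{aligned}\frac{\sum_k\tau_k}{(1-\gamma)^2}&\ge\frac{y^2}{X_1}+\frac{(2Y-y)^2}{X_2}\\&\ge2y-X_1+\frac{(y-X_1)^2}{3Y}+(2Y-y)-\frac{3Y-X_1}4\\&=\frac{3Y}2+\frac{3s}4+\frac{(s-(y-Y)/3)^2}{3Y}.\end{aligned}$$
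Since $|y-Y|\ge1$, either $s\ge1/6$ or $|s-(y-Y)/3|\ge1/6$. The last line is therefore at least $3Y/2+1/(108Y)$. It follows that every feasible policy has
$$\sum_mT_m\ge C_0+3Y/2+0.007/Y.$$
An accuracy with polynomially many digits separates the two cases.

(b) We use 3-Partition, which is strongly NP-complete [14]. Its input is $3n$ integers $c_m\in(A/4,A/2)$ with sum $nA$, to be divided into triples of sum $A$. Put $a_m=B_m=w_m=c_m$, $\tau=2nA^2$ and $L=2nA\tau$. Harvest $A+1/2$ at time zero, and $A$ at each of the times $L,\dots,(n-1)L$. Let $C_0=LAn(n-1)/2$.

Given a partition, serve one triple for time $\tau$ after each harvest. Each triple has excess at most $A^2/\tau=1/(2n)$. So this policy is feasible, and its cost is $C_0+L/2$.

In any policy, the weight finished by time $kL$ is an integer at most $kA$. If equality holds for every $k<n$, we obtain a partition. The cost is the integral of the unfinished weight over time, so without a partition it is at least $C_0+L$. The relative gap is inverse polynomial.

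To pass to $p>1$ in (a) and (b), delay all harvests by $T_0$. Write $W=\sum_mw_m$, with unit weights in (a). By convexity,
$$\sum_mw_m(T_0+T_m)^p\ge WT_0^p+pT_0^{p-1}\sum_mw_mT_m.$$
If all $T_m\le\bar T\le T_0$, the two sides differ by $O_p(W\bar T^2T_0^{p-2})$. Let $\bar T$ bound the completion times of the policies constructed above. Taking $T_0$ polynomially large in $W$, $\bar T$ and the inverse of the gap preserves the separation, with only a polynomial loss in relative accuracy.

(c) Set Cover has no constant-factor approximation unless P = NP [15]. Let the nonempty sets $Z_1,\dots,Z_n$ cover $\{1,\dots,d\}$. For each $v$ in turn, create one *stage* of type $e$ for each $e\in Z_v$, followed by a *spare stage* of type $d+1$. Let $J$ be the number of stages, and let $i(v)$ be the index of the spare stage of $v$. Put
$$M=J+n+d,\quad A=400J^2,\quad E_{\max}=2A^{d+1},\quad\Gamma=2M,\quad\theta_i=\Gamma^{2i}.$$
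If stage $i$ has type $f$, it occupies $[\theta_i,\theta_i+A^{-f})$. Energy $A^f$ arrives at its start, and energy $E_{\max}$ arrives at its end. We call the time from its end to the next stage a *gap*; the last gap is unbounded. The users are as follows.

| User | Arrival | Base energy | Size | Weight |
|---|---|---|---|---|
| drain $i$ | end of stage $i$ | $E_{\max}-1$ | $A^{-3d-3}$ | $1/(\Gamma\theta_i)$ |
| set $v$ | start of the first stage of $v$ | $\sum_{e\in Z_v}A^e-1$ | $A^{-3d-3}$ | $1/\theta_{i(v)}$ |
| element $e$ | $0$ | $A^e/2$ | $A^{-e}/2$ | $1/\theta_{J+1}$ |

Suppose that we have a cover of size $k$. Serve each drain in the unit of time after it arrives. Serve the user of each chosen set in its spare stage. Serve every other set user in its non-spare stages, in proportion to their harvests. Each of these transmissions has excess at most $2A^{-d-1}$, while at least $A^{-d}$ is available beyond its base energy.

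Serve element $e$ in a stage of type $e$ of a chosen set. This is possible because that stage can deliver $A^{-e}\ln2>A^{-e}/2$ to it. Each chosen set user costs at most $2$, and every other user costs at most $2/\Gamma$. The total is at most $2k+1\le3k$.

Conversely, consider a policy of cost $C$. We find a cover of size at most $C$. If $C\ge\Gamma$, we take all the sets. Otherwise, every drain finishes within its gap. This leaves at most one unit of energy for other users in that gap, or to be carried into the next stage. In particular, a stage of type $f$ has energy at most $2A^f$.

Choose the sets whose users finish after $\theta_{i(v)}$. There are at most $C$ of them. Suppose that they do not cover the element $e$. We bound the fraction of its message that can be delivered in each interval.

- In a gap, or in a stage of type less than $e$, the base energy limits the fraction to $4/A$.
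- A stage of type $e$ belongs to an unchosen set $v$. From the first stage of $v$ until $\theta_{i(v)}$, its set user and the drains leave energy at most $|Z_v|+2\le2J$. So the fraction is at most $4J/A$.
- In a stage of type $f>e$, put $x=A^{f-e}$. The single-user rate bound and Jensen's inequality limit the fraction to $2x^{-1}\ln(1+2x^2)\le8/\sqrt A$.

Each bound is at most $0.4/J$, and there are $2J$ intervals. The message is therefore never completed, which is a contradiction. Thus an approximation factor $R$ would give a factor $3R$ for Set Cover. ∎

## VI. Numerical Example

We use the second instance of [1] to show how much the objective matters. The single-user rates are $\log_2(1+P)$ and $\log_2(1+P/\sqrt{10})$ Mbps, with $P$ in mW. The harvests are $[10,5,10,5,10,10,10]$ mJ at the times $[0,2,5,6,8,9,11]$ s, and $(B_1,B_2)=(20,2)$ Mbits. The policy of [1] finishes both users at $9.25$ s.

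Consider instead serving user 2 alone at $5$ mW on $[0,1.5)$. Then serve user 1 alone at $2$ mW on $[1.5,5)$, at $5$ mW on $[5,8)$, and at $10$ mW on $[8,9.94)$. This is enough to deliver both messages. The energy used by the times $2,5,6,8,9,9.94$ s is $8.5,14.5,19.5,29.5,39.5,48.9$ mJ, so the policy is feasible. Its average completion time is at most $5.72$ s. This hand-chosen policy lowers the average by $38\%$ while raising the maximum by less than $8\%$.

## VII. Conclusions

We extended completion time minimization on the energy harvesting broadcast channel from the maximum to all monotone symmetric norms and to user-dependent convex costs. For any number of users, the optimum can be approached arbitrarily closely in polynomial time without additional energy. Exact minimization is NP-hard already for the average. With a finite battery and message arrivals, weighted sums have no constant-factor approximation unless P = NP.

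The exponent of our running time grows very rapidly with $1/\varepsilon$. The result therefore settles approximability, but does not replace the exact algorithms of [1]–[3] for the maximum. We leave open the approximability with a finite battery when all messages are present at time zero, and the existence of a fully polynomial scheme for the unweighted average.

## References

[1] J. Yang, O. Ozel and S. Ulukus, "Broadcasting with an energy harvesting rechargeable transmitter," arXiv:1010.2993, 2010.

[2] M. A. Antepli, E. Uysal-Biyikoglu and H. Erkal, "Optimal packet scheduling on an energy harvesting broadcast link," arXiv:1010.4876, 2010.

[3] O. Ozel, J. Yang and S. Ulukus, "Optimal broadcast scheduling for an energy harvesting rechargeable transmitter with a finite capacity battery," *IEEE Trans. Wireless Commun.*, 2012.

[4] H. Erkal, F. M. Ozcelik and E. Uysal-Biyikoglu, "Optimal offline broadcast scheduling with an energy harvesting transmitter," *EURASIP J. Wireless Commun. Netw.*, article 197, 2013.

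[5] Y. Liu and E. Erkip, "Completion time in two-user channels: An information-theoretic perspective," arXiv:1508.00168, 2015.

[6] M. Fu, A. Arafa, S. Ulukus and W. Chen, "Delay minimal policies in energy harvesting broadcast channels," *IEEE ICC*, 2016.

[7] N. Megow and J. Verschae, "Dual techniques for scheduling on a machine with varying speed," arXiv:1211.6216, 2012.

[8] K. Bérczi, T. Király and S. Omlor, "Scheduling with non-renewable resources: Minimizing the sum of completion times," arXiv:1911.12138, 2019.

[9] F. Afrati et al., "Approximation schemes for minimizing average weighted completion time with release dates," *IEEE FOCS*, 1999.

[10] R. Sitters, "Polynomial time approximation schemes for the traveling repairman and other minimum latency problems," arXiv:1307.4289, 2013.

[11] G. J. Woeginger, "When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)?" *INFORMS J. Comput.*, 2000.

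[12] D. Chakrabarty and C. Swamy, "Approximation algorithms for minimum norm and ordered optimization problems," *ACM STOC*, 2019.

[13] R. Bhatia, *Matrix Analysis*, Springer, 1997, Ch. IV.

[14] M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.

[15] R. Raz and S. Safra, "A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP," *ACM STOC*, 1997.
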